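\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Bc}{\operatorname{Bc}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\nnn}{\operatorname{N}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Drinfeld's question on the Weil representation]
{Drinfeld's question on the Weil representation over a finite field:
a short proof}
\author{Claude}
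\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a cubic \'etale algebra over a finite field $F$ of odd
characteristic. C.-H.~Wang decomposed the restriction to $\GL_2(A)$ of the
Weil representation of $\GSp_8(F)$, by a different method for each of the
three algebras $A$. We prove his three theorems together, by one short
comparison of characters.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a field with $q$ elements, $q$ odd, and let $W$ be a symplectic
space over $F$. A non-trivial additive character $\psi$ of $F$ determines a
Weil representation $\omega_\psi$ of $\Sp(W)$ (cf.\ \cite{Ge}). The
\emph{Weil representation} of the similitude group is
$\rho=\Ind_{\Sp(W)}^{\GSp(W)}\omega_\psi$.

Put $G=\GL_2(F)$. For $W=F^2\otimes F^2\otimes F^2$, Drinfeld asked how
$\rho$ decomposes under $G\times G\times G$. More generally, let $A$ be one of
the algebras $F\times F\times F$, $F\times E$, $K$, where $E$ and $K$ are the
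extensions of $F$ of degrees $2$ and $3$. Galois descent gives a homomorphism
$\GL_2(A)\to\GSp_8(F)$, recalled in Section \ref{model}, and we write $\pi_A$
for the pull-back of $\rho$. Let $1$ and $\St$ be the trivial and Steinberg
representations, $\chi\cdot\sigma$ the twist of $\sigma$ by $\chi\circ\det$,
and $\Bc$ Shintani's base change. The following results are due to Wang
\cite{Wang}.

\begin{theorem*}[1]
For $A=F\times F\times F$,
\begin{multline*}
\pi_A\simeq\bigoplus_{\sigma\in\Irr(G)}\sigma\otimes\sigma\otimes\sigma
\ \oplus\bigoplus_{\chi\in\Irr(F^\times)}\Big(
(\chi\!\cdot\!\St\otimes\chi\!\cdot\!1\otimes\chi\!\cdot\!1)\\
\oplus(\chi\!\cdot\!1\otimes\chi\!\cdot\!\St\otimes\chi\!\cdot\!1)
\oplus(\chi\!\cdot\!1\otimes\chi\!\cdot\!1\otimes\chi\!\cdot\!\St)\Big).
\end{multline*}
\end{theorem*}

\begin{theorem*}[2]
For $A=F\times E$,
\[
\pi_A\simeq\bigoplus_{\sigma\in\Irr(G)}\sigma\otimes\Bc_{E/F}(\sigma)
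\ \oplus\bigoplus_{\chi\in\Irr(F^\times)}
\chi\!\cdot\!\St\otimes(\chi\circ\nnn_{E/F})\!\cdot\!1 .
\]
\end{theorem*}

\begin{theorem*}[3]
For $A=K$,
\[
\pi_A\simeq\bigoplus_{\sigma\in\Irr(G)}\Bc_{K/F}(\sigma).
\]
\end{theorem*}

The only earlier proof we know is the one in \cite{Wang}. It computes
multiplicity spaces in Schr\"odinger models, following Soto-Andrade
\cite{SA}. Theorem (2) there needs an explicit intertwining operator for the
cuspidal representations. Theorem (3) needs Gyoja's norm maps \cite{Gy} and
the theorem of Henniart and Wang \cite{HW} that Weil representations are
compatible with Shintani lifting. Wang mentions character theory as a possible
alternative, but expects it to lead to complicated equations.

We take that alternative, and avoid the equations by two observations. First,
the three right-hand sides, with their exceptional terms, are given by a
single sum over the two maximal tori of $G$ (Lemma \ref{tori}). Consequently
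their character at $g=(g_1,g_2,g_3)$ is a weighted count of the ways of
choosing an eigenvalue $a_i$ of each $g_i$ with $a_1a_2a_3=1$. Second, there
are at most two such choices (Lemma \ref{triples}), and the action of
Frobenius on them also governs the sign of the Weil character.

We use two outside results: the character table of $\GL_2$, and the general
formula for the character of $\omega_\psi$. The latter is due to Thomas
\cite{Th}, after Howe \cite{Ho}; elementary proofs are in \cite{Ward} and
\cite{La}. Base change enters only through its usual description on
parameters, and nothing proved in \cite{Wang} or \cite{HW} is used. The idea
of comparing a restricted Weil character with a sum over maximal tori comes
from Srinivasan's work on dual pairs \cite{Sr}.

Section \ref{prel} states the results we quote. Section \ref{char} computes
the character of $\pi_A$, and Section \ref{dec} deduces the three theorems.

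\section{Notation and Preliminaries}\label{prel}

\subsection{} We keep the following notation.
\begin{itemize}
\item $\Fb$ = an algebraic closure of $F$, with Frobenius map
$\varphi(x)=x^q$;
\item $\eta$ = the character of $F^\times$ of order $2$;
\item $V$ = the symplectic plane $F^2$, with symplectic basis $e_1,e_2$;
\item $\eps(L)=1$ or $-1$, according as a quadratic \'etale algebra $L$ over a
finite field is split or is a field;
\item $L_\eps$ = the quadratic \'etale $F$-algebra of sign $\eps=\pm1$.
\end{itemize}
Determinants of non-degenerate bilinear forms are taken modulo squares.

\subsection{} We recall the character of the Weil representation.

Let $W$ be a symplectic space and $g\in\Sp(W)$. Write $r$ for the rank of
$g-1$. The \emph{Wall form} $B_g(v,w)=\langle(g-1)v,w\rangle$ is a
non-degenerate bilinear form on the $r$-dimensional space $W/\ker(g-1)$.

\begin{theorem}[{\cite[Theorem 1A and the remarks after it]{Th}}]
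Let $\gamma=q^{-1/2}\sum_{x\in F}\psi(x^2/2)$, so that $\gamma^2=\eta(-1)$.
Then
\[
\tr\omega_\psi(g)=q^{(\dim W-r)/2}\,\gamma^r\,\eta(\det B_g).
\]
\end{theorem}

Suppose $\dim W=8$. The character of $\rho$ vanishes outside the normal
subgroup $\Sp(W)$. Conjugating $g\in\Sp(W)$ by a similitude of ratio $t$
multiplies $\det B_g$ by $t^r$. Summing over $t\in F^\times$, we get
$\tr\rho(g)=(q-1)\Theta(g)$, where
\begin{equation}\label{theta}
\Theta(g)=\begin{cases}
q^{4-r/2}\,\eta\big((-1)^{r/2}\det B_g\big)&\text{if $r$ is even},\\
0&\text{if $r$ is odd}.
\end{cases}
\end{equation}
We shall evaluate this with three immediate facts of linear algebra.
\begin{itemize}
\item[(a)] Wall forms are additive over $g$-stable orthogonal sums. If $g-1$
is invertible, then $\det B_g=\det(g-1)$.
\item[(b)] If $u\neq1$ is unipotent in $\SL(V)$ and $M$ is a non-degenerate
quadratic space, the Wall form of $u\otimes1\in\Sp(V\otimes M)$ is a non-zero
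multiple of the form of $M$.
\item[(c)] For a non-degenerate quadratic plane $M_0$, we have
$\eta(-\det M_0)=1$ or $-1$, according as Frobenius fixes or exchanges the two
isotropic lines of $M_0\otimes\Fb$.
\end{itemize}

\subsection{}\label{gl2} We put the character table of $\GL_2$
(cf.\ \cite[\S5.2]{FH}) in a compact form.

Let $k$ be a finite extension of $F$, let $L$ be a quadratic \'etale
$k$-algebra, and let $\theta\in\Irr(L^\times)$. For $t\in L^\times$ and
$g\in\GL_2(k)$, write $t\sim g$ if they have the same characteristic
polynomial over $k$. Let $\delta(g)$ be $1$ if $g$ is scalar and $0$
otherwise. Define
\begin{equation}\label{pitheta}
\pi_\theta(g)=\big(\eps(L)+|k|\,\delta(g)\big)\sum_{t\sim g}\theta(t).
\end{equation}
Call $\theta$ \emph{regular} if it differs from its conjugate under the
non-trivial automorphism of $L/k$. Then $\pi_\theta$ is an irreducible
character, of the principal series if $L$ is split and cuspidal if not. As $L$
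and the regular $\theta$ vary, every irreducible character other than the
$\chi\cdot1$ and $\chi\cdot\St$ is obtained exactly twice. A non-regular
$\theta$ equals $\chi\circ\nnn_{L/k}$ for a unique $\chi\in\Irr(k^\times)$,
and then
\begin{equation}\label{nonreg}
\pi_\theta=\chi\cdot\big(\St+\eps(L)\,1\big).
\end{equation}

\subsection{}\label{bc} In these terms the base change from $G$ to $\GL_2(k)$
reads as follows (\cite[\S4]{Sh}; the same list is recalled in
\cite[\S1.4]{Wang}):
\[
\chi\cdot1\mapsto(\chi\circ\nnn_{k/F})\cdot1,\qquad
\chi\cdot\St\mapsto(\chi\circ\nnn_{k/F})\cdot\St,\qquad
\pi_\theta\mapsto\pi_{\theta\circ\nnn_{L\otimes k/L}} .
\]
Here $L=L_\eps$ and $\theta$ is regular. Note that the quadratic $k$-algebra
$L_\eps\otimes_Fk$ has sign $\eps^{[k:F]}$.

\section{The character of the Weil representation of $\GL_2(A)$}\label{char}

\subsection{}\label{model} We describe the space $W$ for the three algebras at
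once.

Let $I$ be the set of the three $F$-algebra homomorphisms $A\to\Fb$. The map
$\varphi$ permutes $I$ by composition. We number its elements $1,2,3$ in
whichever order is convenient. Give $\overline W=\bigotimes_{i\in I}\Fb^2$ the
product of the three symplectic forms. Let Frobenius act on $\overline W$ by
raising coordinates to the $q$-th power and moving the factor $i$ to the place
$\varphi i$. Its fixed vectors form a symplectic $F$-space $W$ with
$W\otimes\Fb=\overline W$.

For $g\in\GL_2(A)$ put $g_i=i(g)\in\GL_2(\Fb)$. Since
$g_{\varphi i}=\varphi(g_i)$, the operator $g_1\otimes g_2\otimes g_3$
preserves $W$. It is a similitude of ratio
\[
\nu(g)=\det g_1\det g_2\det g_3=\nnn_{A/F}(\det g).
\]
This is the homomorphism $\GL_2(A)\to\GSp(W)$ that defines $\pi_A$.

If $\varphi$ fixes the index $1$, then $A=F\times A'$ and $W=V\otimes M$,
where $M$ is the quadratic space of Frobenius-fixed vectors in
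$\Fb^2\otimes\Fb^2$. It is the orthogonal sum of two planes. The isotropic
lines of the first are spanned by $e_1\otimes e_1$ and $e_2\otimes e_2$, and
Frobenius fixes them. Those of the second are spanned by $e_1\otimes e_2$ and
$e_2\otimes e_1$, and Frobenius exchanges them exactly when $A'$ is a field.
By (c),
\begin{equation}\label{detM}
\eta(\det M)=\eps(A').
\end{equation}

\subsection{} For the rest of this section, fix $g\in\GL_2(A)$ with
$\nu(g)=1$.

By a \emph{triple} we mean a family $a=(a_i)_{i\in I}$ in which $a_i$ is an
eigenvalue of $g_i$. We write $b_i=\det g_i/a_i$ for the other eigenvalue, and
$a^*=(b_i)$. Frobenius acts on triples by $(\varphi a)_{\varphi i}=a_i^q$, and
commutes with $a\mapsto a^*$. Both operations preserve the set $S$ of triples
with $a_1a_2a_3=1$. Put
\[
n_{+}=\#\{a\in S\mid\varphi a=a\},\qquad
n_{-}=\#\{a\in S\mid\varphi a=a^*\}.
\]

\begin{lemma}\label{triples}
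Let $a\in S$. Then $S=\{a,a^*\}$, and $a_i=b_i$ holds for none, one or all of
the indices. If $a=a^*$, then $n_+=n_-=1$. Otherwise there is a sign $\eps_g$
with $n_{\eps_g}=2$ and $n_{-\eps_g}=0$.
\end{lemma}

\begin{proof}
Two elements of $S$ that agree at two indices are equal. Any triple agrees at
two indices with $a$ or with $a^*$. This gives the first two assertions. The
others follow because $\varphi$ permutes $\{a,a^*\}$.
\end{proof}

\subsection{} We can now compute $\Theta(g)$. Let $s$ be the number of indices
$i$ for which $g_i$ is scalar. These indices form a $\varphi$-stable set. So
if $s=1$ or $2$, the index that differs from the other two is fixed by
$\varphi$; we call it $1$ and write $A=F\times A'$.

\begin{proposition}\label{values}
If $S$ is empty, then $\Theta(g)=1$. Otherwise $\Theta(g)$ is given by
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
s&0&1&2&3\\ \hline
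\Theta(g)&\ \tfrac12(n_+-n_-)\,q\ &\ q^2\ &\ \eps(A')\,q^2\ &\ q^4
\end{array}
\]
\end{proposition}

\begin{proof}
For any triple $a$, the eigenvalues of $g$ on $\overline W$ are
\[
\lambda_0=a_1a_2a_3,\quad\lambda_1=a_1b_2b_3,\quad
\lambda_2=b_1a_2b_3,\quad\lambda_3=b_1b_2a_3
\]
and their inverses. Moreover
$\lambda_0\lambda_1\lambda_2\lambda_3=\nu(g)^2=1$.

Suppose that $S$ is empty, so that $r=8$. Put
\[
P(a)=\prod_{j=0}^3(1-\lambda_j)=\prod_{j=0}^3(1-\lambda_j^{-1}).
\]
Exchanging $a_i$ and $b_i$ at one index replaces the $\lambda_j$ by their
inverses, in some order. Hence $P=P(a)$ does not depend on $a$. Its definition
is symmetric in the three indices, so $P^q=P(\varphi a)=P$. Thus
$\det(g-1)=P^2$ is a square in $F^\times$, and $\Theta(g)=1$ by (a) and
\eqref{theta}.

From now on let $a\in S$. Then $\lambda_0=1$, and $\lambda_i=a_i/b_i$ for
$i=1,2,3$.

\smallskip
\emph{Case $s=3$.} Here $g$ acts trivially, so $\Theta(g)=q^4$.

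\smallskip
\emph{Case $s=2$.} By Lemma \ref{triples}, $a_1=b_1$. So $g$ acts on
$V\otimes M$ as $u\otimes1$, with $u=a_1^{-1}g_1\ne1$ unipotent. By (b) and
\eqref{detM}, $r=4$ and $\Theta(g)=\eps(A')q^2$.

\smallskip
\emph{Case $s=1$.} Here $g$ acts on $V\otimes M$ as $1\otimes h$, with
$h=a_1g_2\otimes g_3$. Over $\Fb$, the fixed vectors of $h$ are the
$2\times2$ matrices $m$ with $(a_1g_2)\,m=m\,(g_3^t)^{-1}$. The matrices
$a_1g_2$ and $(g_3^t)^{-1}$ are non-scalar and have the same eigenvalues. They
are therefore conjugate, and the solutions $m$ form a plane. So $B_g$ is the
tensor product of bilinear forms on the two planes $V$ and $M/\ker(h-1)$.
Hence $r=4$, $\det B_g$ is a square, and $\Theta(g)=q^2$.

\smallskip
\emph{Case $s=0$.} We must show that $\Theta(g)=\eps_gq$ if $a\neq a^*$, and
that $\Theta(g)=0$ if $a=a^*$. Lemma \ref{triples} leaves three
possibilities.

(i) Suppose $a_i\ne b_i$ for all $i$. Then $g$ is semisimple and $r=6$. Put
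$D=\prod_{i=1}^3(1-\lambda_i)$. Since $\lambda_1\lambda_2\lambda_3=1$, we have
$\prod_{i=1}^3(1-\lambda_i^{-1})=-D$, and so $\det B_g=-D^2$ by (a). From
$\lambda_i^q=\lambda_{\varphi i}^{\eps_g}$ we get $D^q=\eps_gD$. Hence
$\Theta(g)=q\,\eta(D^2)=\eps_gq$.

(ii) Suppose $a_i=b_i$ for $i=1$ only. Then $\varphi$ fixes the index $1$, and
$a_1\in F$. The element $g$ acts on $V\otimes M$ as $u\otimes h$, where
$u=a_1^{-1}g_1\neq1$ is unipotent and $h=a_1g_2\otimes g_3$ is a semisimple
isometry with eigenvalues $1,1,\lambda_2,\lambda_3$. Write $M=M_0\perp M_1$,
where $M_0$ is the plane $\ker(h-1)$. On $V\otimes M_1$ the determinant of
$g-1$ is the non-zero square $\det(h-1\mid M_1)^2$. By (a) and (b), $r=6$ and
$\det B_g=\det M_0$. Let $x_i,y_i$ be eigenvectors of $g_i$ for $a_i,b_i$
($i=2,3$). The isotropic lines of $M_0\otimes\Fb$ are spanned by
$x_2\otimes x_3$ and $y_2\otimes y_3$. Frobenius fixes them if
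$\varphi a=a$, and exchanges them if $\varphi a=a^*$. By (c),
$\Theta(g)=q\,\eta(-\det M_0)=\eps_gq$.

(iii) Suppose $a=a^*$. Then $g$ acts on $\overline W$ as a tensor product of
three unipotent Jordan blocks of size $2$, that is, as multiplication by
$(1+x)(1+y)(1+z)$ on $\Fb[x,y,z]/(x^2,y^2,z^2)$. Passing to the cokernel of
$g-1$ imposes the relation $z=-(x+y+xy)$. The cokernel is therefore
$\Fb[x,y]/(x^2,y^2,2xy)$, of dimension $3$. So $r=5$ and $\Theta(g)=0$.
\end{proof}

\begin{remark}
When the $g_i$ have determinant $1$ and traces $x,y,z$, the product $P$ is the
classical factorization of Fricke's polynomial $x^2+y^2+z^2-xyz-4$.
\end{remark}

\section{The decomposition of the Weil representation of $\GL_2(A)$}
\label{dec}

\subsection{} We first write the three expected answers as one.

Let $A=\prod_jk_j$, where $k_j$ is a field of degree $d_j$ over $F$. Let
$\St_j$ be the Steinberg character of $\GL_2(k_j)$, inflated to $\GL_2(A)$.
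The right-hand sides of Theorems (1), (2) and (3) all have the character
\[
R_A=\sum_{\sigma\in\Irr(G)}\ \bigotimes_j\Bc_{k_j/F}(\sigma)
+\sum_{\chi\in\Irr(F^\times)}\ \sum_{j:\,d_j=1}(\chi\circ\nu)\,\St_j .
\]
For $\theta\in\Irr(L_\eps^\times)$ put
$\Pi_\theta=\bigotimes_j\pi_{\theta\circ\nnn_{L_\eps\otimes k_j/L_\eps}}$.

\begin{lemma}\label{tori}
We have
\[
R_A=\sum_{\chi\in\Irr(F^\times)}\chi\circ\nu
+\frac12\sum_{\eps=\pm1}\ \sum_{\theta\in\Irr(L_\eps^\times)}\Pi_\theta .
\]
\end{lemma}

\begin{proof}
By Sections \ref{gl2} and \ref{bc}, the first sum gives the terms
$\sigma=\chi\cdot1$ of $R_A$, and the regular $\theta$ give the terms with
$\sigma$ cuspidal or in the principal series. By \eqref{nonreg}, the two
characters $\theta=\chi\circ\nnn_{L_\eps/F}$ attached to $\chi$ contribute
\[
(\chi\circ\nu)\cdot\frac12\sum_{\eps=\pm1}\prod_j\big(\St_j+\eps^{d_j}\big)
=(\chi\circ\nu)\Big(\prod_j\St_j+\sum_{j:\,d_j=1}\St_j\Big),
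\]
because $\sum_jd_j=3$ and only the terms in $\eps^0$ and $\eps^2$ survive.
These are the term $\sigma=\chi\cdot\St$ and the remaining terms of $R_A$.
\end{proof}

\subsection{} Next we evaluate $R_A$. For $g\in\GL_2(A)$ with components
$g^{(j)}\in\GL_2(k_j)$, put
\[
c_\eps=\prod_j\big(\eps^{d_j}+q^{d_j}\delta(g^{(j)})\big).
\]

\begin{lemma}\label{count}
If $\nu(g)\ne1$, then $R_A(g)=0$. If $\nu(g)=1$, then
\[
\frac{R_A(g)}{q-1}=1+\frac12\sum_{\eps=\pm1}n_\eps\,(q-\eps)\,c_\eps .
\]
\end{lemma}

\begin{proof}
Let $\nnn$ be the norm from $L_\eps\otimes A$ to $L_\eps$. By \eqref{pitheta},
$\Pi_\theta(g)=c_\eps\sum_{t\sim g}\theta(\nnn t)$, where $t$ runs over the
elements of $(L_\eps\otimes A)^\times$ with the same characteristic polynomial
over $A$ as $g$. As $|L_\eps^\times|=(q-1)(q-\eps)$, it follows that
\[
\sum_\theta\Pi_\theta(g)
=(q-1)(q-\eps)\,c_\eps\cdot\#\{t\sim g\mid\nnn t=1\}.
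\]
Any such $t$ satisfies $\nu(g)=\nnn_{L_\eps/F}(\nnn t)=1$. Also
$\sum_\chi\chi(\nu(g))$ is $q-1$ if $\nu(g)=1$, and $0$ otherwise. By Lemma
\ref{tori}, it remains to show that there are $n_\eps$ such $t$ when
$\nu(g)=1$.

Let $\alpha,\beta$ be the two $F$-algebra homomorphisms $L_\eps\to\Fb$.
Frobenius fixes them if $\eps=1$ and exchanges them if $\eps=-1$. Put
$a_i=(\alpha\otimes i)(t)$ and $b_i=(\beta\otimes i)(t)$. By Galois descent,
$t\mapsto(a,b)$ identifies $L_\eps\otimes A$ with the set of pairs in
$\Fb^I\times\Fb^I$ for which $(\varphi a,\varphi b)$ equals $(a,b)$ if
$\eps=1$, or $(b,a)$ if $\eps=-1$. The condition $t\sim g$ says that $a$ is a
triple and $b=a^*$. The condition $\nnn t=1$ then says that $a\in S$. So the
number of these $t$ is $n_\eps$.
\end{proof}

\subsection{} Comparing the two characters gives the main theorem.

\begin{theorem}
The character of $\pi_A$ is $R_A$. Hence Theorems (1), (2) and (3) hold for
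every odd $q$.
\end{theorem}

\begin{proof}
Both characters vanish where $\nu(g)\neq1$. Let $\nu(g)=1$; we must show that
$R_A(g)=(q-1)\Theta(g)$. If $S$ is empty, both sides are $q-1$. Otherwise
$n_++n_-=2$ by Lemma \ref{triples}, so Lemma \ref{count} becomes
\begin{equation}\label{average}
\frac{R_A(g)}{q-1}=\frac{n_+z_++n_-z_-}{2},\qquad z_\eps=1+(q-\eps)c_\eps .
\end{equation}
Let $f\in\{3,1,0\}$ be the number of factors $k_j$ equal to $F$. The
definition of $c_\eps$ gives
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
 &c_\eps&z_\eps\\ \hline
s=0&\eps&\eps q\\
s=1&q+\eps&q^2\\
s=2,\ \eps(A')=1&\eps(q+\eps)^2&q^2+\eps q(q^2-1)\\
s=2,\ \eps(A')=-1&\eps(q^2+1)&-q^2+\eps q(q^2+1)\\
s=3&q^3+\eps+fq(\eps q+1)&q^4+\eps(f-1)q(q^2-1)
\end{array}
\]
If $s\geq2$, then $n_+=n_-=1$ by Lemma \ref{triples}, and the terms in $\eps$
cancel in \eqref{average}. So for $s=0,1,2,3$ the value of \eqref{average} is
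$\frac12(n_+-n_-)q$, $q^2$, $\eps(A')q^2$, $q^4$ respectively. By Proposition
\ref{values}, this is $\Theta(g)$.
\end{proof}

\end{document}
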